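\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\supp}{\mathop{\rm supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{The Conley conjecture for Tonelli Lagrangians\\ fails without completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A time-periodic Tonelli Lagrangian on a closed manifold has infinitely many periodic orbits if its Euler--Lagrange flow is complete. We show that completeness cannot be removed, in any dimension. On every closed manifold there is a nonempty Whitney-open set of Tonelli Lagrangians all of whose solutions blow up within one period. This set contains real analytic Lagrangians which, together with their fiber Hessians, are arbitrarily close to the kinetic energy. We also construct Tonelli Lagrangians whose only periodic orbits are the critical points of a given Morse function, and Tonelli Lagrangians without periodic orbits for which almost every solution exists for all time.
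\end{abstract}

\section{The problem and the results}\label{sec:1}

Let $M$ be a closed connected Riemannian manifold of positive dimension. A $C^2$ function $L:\R\times TM\to\R$ is called a {\it Tonelli Lagrangian} if it satisfies:
\begin{description}
\item[(T1)] $L(t+1,q,v)=L(t,q,v)$;
\item[(T2)] the fiber Hessian $\partial_v^2L$ is everywhere positive definite;
\item[(T3)] $L(t,q,v)/|v|\to\infty$ as $|v|\to\infty$, uniformly in $(t,q)$.
\end{description}
A {\it solution} of $L$ is a $C^2$ solution of its Euler--Lagrange equation. {\it Periodic} always means periodic with an integer period. The Lagrangian is {\it complete} if in addition
\begin{description}
\item[(C)] every solution of $L$ extends to $\R$.
\end{description}

The Lagrangian Conley conjecture asserts that there are infinitely many periodic solutions. Long \cite{Lo} proved it for fiberwise quadratic Lagrangians on tori, and Lu \cite{Lu} extended this to closed manifolds. The most general result for Tonelli Lagrangians is due to Mazzucchelli \cite{Maz}, who proved the conjecture under (C). It builds on the work of Abbondandolo and Figalli \cite{AF}, who showed under (C) that there are more $1$-periodic solutions than the cup-length of $M$. See also Benci \cite{Be} and Hein \cite{He}.

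Each of these results assumes either (C) or growth conditions on the derivatives of the Lagrangian or Hamiltonian. Conditions (T1)--(T3) alone give periodic minimizers of the action, but minimizers need not be solutions, as Ball and Mizel \cite{BM} discovered. This leaves the question whether the conjecture, or just the existence of one periodic solution, holds for all Tonelli Lagrangians. To our knowledge it has been open. We answer it in the negative.

For a function $F$ on $\R\times TM$ or on $\R\times T^*M$, let $\|F\|_r$ be the pointwise maximum of the norms of its fiber derivatives of orders $0,\dots,r$. Thus $\|F\|_r$ is a function. In the three theorems below, $r\ge2$ is an arbitrary integer and $\varepsilon$ is an arbitrary positive continuous function of $(t,q,v)$ which is $1$-periodic in $t$. It may decay as fast as we like when $|v|\to\infty$.

\begin{theorem}\label{th:1.1}
Let $L_0$ be a smooth complete Tonelli Lagrangian on $M$, and let $\tau>0$. There exist a smooth Tonelli Lagrangian $L$ with $\|L-L_0\|_r<\varepsilon$ and a neighborhood ${\cal U}$ of $L$ in the strong (Whitney) $C^2$ topology on functions on $\R/\Z\times TM$ with the following property. Each $L'\in{\cal U}$ is a Tonelli Lagrangian, and no solution of $L'$ is defined on a closed interval of length $\tau$. In particular $L'$ has no periodic solution. If $M$ is given a real analytic structure, $L$ can be chosen real analytic.
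\end{theorem}

The conjecture is not restored by assuming that nondegenerate periodic solutions exist.

\begin{theorem}\label{th:1.2}
Let $V$ be a Morse function on $M$. Choose a metric which is Euclidean in Morse charts where $V=\mbox{\rm const}+\frac12(|x|^2-|y|^2)$, and put $L_0=\frac12|v|^2-V(q)$. There is a smooth Tonelli Lagrangian $L$ with $\|L-L_0\|_r<\varepsilon$, equal to $L_0$ near the zero section, whose periodic solutions are exactly the constant curves at the critical points of $V$. They are nondegenerate for every integer period.
\end{theorem}

Nor is it restored by assuming (C) for almost every solution.

\begin{theorem}\label{th:1.3}
Let $L_0=\frac12|v|^2$ on the Riemannian product $M\times\R/\Z$, for instance on a flat torus of dimension at least two. There is a smooth Tonelli Lagrangian $L$ with $\|L-L_0\|_r<\varepsilon$ such that:
\begin{description}
\item[(i)] its time-one map is the restriction of the time-one map of $L_0$ to an open set of full measure;
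\item[(ii)] the initial conditions at time $0$ whose solutions exist on $\R$ form a residual set of full measure;
\item[(iii)] it has no periodic solution.
\end{description}
\end{theorem}

Theorem~\ref{th:1.1} also has a consequence for the regularity of minimizers.

\begin{corollary}\label{cor:1.4}
For $\tau>0$ and $0<\epsilon<1$ there is a real analytic Tonelli Lagrangian on $M$ with
$$
\bigl|L-{\textstyle\frac12}|v|^2\bigr|<\epsilon\quad\hbox{and}\quad
(1-\epsilon)\,{\rm Id}\le\partial_v^2L\le(1+\epsilon)\,{\rm Id},
$$
such that every absolutely continuous minimizer of the action, with any fixed endpoints and on any compact interval of length at least $\tau$, has essentially unbounded velocity.
\end{corollary}

Indeed, apply Theorem~\ref{th:1.1} to $L_0=\frac12|v|^2$, and recall that a Lipschitz minimizer of a Tonelli Lagrangian is a solution (see \cite[Ch.~4]{BGH}).

The proofs rest on one lemma, given in Section~\ref{sec:2}. It provides a perturbation which acts for a very short time and has no net effect on any orbit. While it acts, every orbit in a given shell of momenta gains a definite amount of momentum, and does so at an instant near which the perturbation is switched off. At these instants we insert perturbations of the same kind on higher shells, and we repeat. The gains add up. The sizes of the perturbations do not, because no two of them act at the same time. This is carried out in Section~\ref{sec:3}, and the theorems are deduced in Section~\ref{sec:4}.

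\section{A perturbation lemma for Hamiltonian flows}\label{sec:2}

By Nash's theorem \cite{Na2} we may assume that $M\subset\R^m$ isometrically. We identify $T^*M$ with $TM\subset\R^{2m}$ and measure distances and tangent vectors with the Euclidean norm. Let $f_1,\dots,f_m$ be the coordinate functions on $M$. Then $df_i(q)$ is identified with the orthogonal projection $\xi_i(q)$ of the $i$-th basis vector to $T_qM$. In particular $|\xi_i|\le1$. Put $\kappa=1/\sqrt m$.

Let $W$ be either a point or the cylinder $T^*(\R/\Z)$. The second case is needed only for Theorem~\ref{th:1.3}. We work on the symplectic manifold
$$
E=T^*M\times W,\qquad z=(q,p,w),\qquad h(z):=|p|.
$$
For functions on $\R\times E$, the symbol $\|\cdot\|_r$ refers to the derivatives in $(p,w)$. Our sign convention for the Hamiltonian vector field $X_H$ is $\dot q=\partial_pH$, $\dot p=-\partial_qH$, and its integral curves are called solutions of $H$.

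In this section and the next, $H_0:\R\times T^*M\to\R$ is a smooth function, $1$-periodic in $t$, all of whose solutions are global. No convexity is assumed. We regard $H_0$ as a function on $\R\times E$ and write $\varphi^{t,s}$ for its flow from time $s$ to time $t$. Two standard formulas will be used.
\begin{description}
\item[(F1)] If the Hamiltonian isotopy $\Phi_t$ is generated by $F_t$ and $y(t)$ is a solution of $H_t$, then $\Phi_t(y(t))$ is a solution of $F_t+H_t\circ\Phi_t^{-1}$.
\item[(F2)] Let $G_t$ be a smooth family of functions supported in a fixed compact set. For fixed $t$, let $\lambda\mapsto\Theta_t^\lambda$ be the autonomous flow of $G_t$. Then $t\mapsto\Theta_t^\delta$ is generated by $\int_0^\delta(\partial_tG_t)\circ\Theta_t^{-\lambda}\,d\lambda$.
\end{description}

\begin{lemma}\label{lem:2.1}
Fix $\rho\in(0,1]$, $B\ge1$, $\epsilon_0>0$ and $\zeta\in C_c^\infty(W)$, and let $O$ be the interior of $\{\zeta=1\}$. There are $\gamma\in(0,\rho)$ and $\ell_*\in(0,1]$ with the following property. For every $P\in[0,B]$ and every interval $J=[a,b]$ with $0<b-a\le\ell_*$ there exist a finite set $A\subset[a,b)$ containing $a$ and a smooth function $K:\R\times E\to\R$ such that:
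\begin{description}
\item[(K1)] $\|K\|_r\le\epsilon_0$, the function $K$ vanishes for $t$ in a neighborhood of $A$, and $\supp K$ is a compact subset of
$$
\{a<t<b,\;\;P-3\rho<|p|<P+4\rho,\;\;w\in\supp\zeta\};
$$
\item[(K2)] all solutions of $H_0+K$ are global and satisfy $z(b)=\varphi^{b,a}(z(a))$;
\item[(K3)] the $W$-component of each solution of $H_0+K$ stays on one orbit of $X_\zeta$;
\item[(K4)] each solution of $H_0+K$ with $P\le h(z(a))\le P+\rho$ and $w(a)\in O$ satisfies $\max_{t\in A}h(z(t))\ge P+2\gamma$.
\end{description}
\end{lemma}

The essential point is that $\gamma$ does not depend on the length of $J$.
\vspace{2mm}

\noindent{\bf Proof}.\quad {\bf Step 1.} {\it A conjugate of the flow.}
For each integer $j\ge0$ fix a smooth function $\psi_j$ on $T^*M$ which equals $1$ where $(j-1)\rho\le|p|\le(j+3)\rho$ and has compact support in $\{(j-2)\rho<|p|<(j+4)\rho\}$. Given $P$, put $\psi=\psi_{\lfloor P/\rho\rfloor}$. Then
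\begin{equation}\label{e:2.1}
\begin{array}{l}
\psi=1\ \hbox{ on }\ \{P-\rho\le|p|\le P+2\rho\},\\[1mm]
\supp\psi\subset\{P-3\rho<|p|<P+4\rho\}.
\end{array}
\end{equation}
Only finitely many functions $\psi$ occur for $P\in[0,B]$.

Let $\mu$ be the maximum of $|X_{H_0}|$ on $\R\times\{|p|\le B+2\}$, and put $c=\mu+2\pi$. Fix $\beta\in C_c^\infty((0,3))$ with $\beta=1$ on $[1,2]$. Write
$$
\ell=b-a,\qquad \eta=\frac{\ell}{3m},\qquad s=\frac{t-a}{\eta}\in[0,3m].
$$
For $i=1,\dots,m$, $s\in[3i-3,3i]$ and $\theta\in\R/2\pi\Z$ define
\begin{align*}
g(s,z,\theta)&=\beta(s-3i+3)\,\psi(q,p)\,\zeta(w)\sin(\theta-cs),\\
G_t(z)&=\eta\,g\bigl(s,z,f_i(q)/\eta\bigr),
\end{align*}
and put $G_t=0$ for $t\notin J$. This is a smooth family.

Let $\Phi_t=\Theta_t^\delta$ as in (F2), where $\delta\in(0,\rho/2]$ will be fixed in Step 2. By (F1) and (F2), the solutions of $H_0+K^0$, where
\begin{equation}\label{e:2.2}
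K^0(t,z)=H_0\bigl(t,\Phi_t^{-1}z\bigr)-H_0(t,z)+\int_0^\delta(\partial_tG_t)\bigl(\Theta_t^{-\lambda}z\bigr)\,d\lambda,
\end{equation}
are the curves $\Phi_t(y(t))$ with $y$ a solution of $H_0$. Since $\Phi_t={\rm id}$ for $t$ near $a$ and $b$, the function $K^0$ satisfies (K2) and the support condition in (K1). It satisfies (K3) because the $W$-component of $X_{G_t}$ is everywhere a multiple of $X_\zeta$.
\vspace{1mm}

\noindent{\bf Step 2.} {\it The size of $K^0$.}
For $s\in[3i-3,3i]$ let $X_g$ denote the Hamiltonian vector field of $g(s,\cdot,\theta)$ on $E$. Consider on $E\times\R/2\pi\Z$ the compactly supported vector field
$$
Y_{s,\eta}=\eta X_g+(\partial_\theta g)X_{f_i}+df_i(X_g)\,\partial_\theta .
$$
It depends smoothly on $s$ and on $\eta\in[0,1]$, including $\eta=0$. So does its flow $\Psi^\lambda_{s,\eta}$. For $\eta>0$ the field is tangent to the graph $\{\theta=f_i(q)/\eta\}$, because $df_i(X_{f_i})=0$, and along this graph it projects to $X_{G_t}$. Moreover $\partial_tG_t(z)=(\partial_sg)(s,z,f_i(q)/\eta)$. Hence (\ref{e:2.2}) reads
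$$
K^0(t,z)=k\bigl(t,s,z,f_i(q)/\eta,\eta,\delta\bigr),
$$
where, with ${\rm pr}$ the projection to $E$,
\begin{align*}
k(t,s,z,\theta,\eta,\delta)={}&H_0\bigl(t,{\rm pr}\,\Psi^{-\delta}_{s,\eta}(z,\theta)\bigr)-H_0(t,z)\\
&+\int_0^\delta(\partial_sg)\bigl(s,\Psi^{-\lambda}_{s,\eta}(z,\theta)\bigr)\,d\lambda .
\end{align*}
The function $k$ is smooth, periodic in $t$ and $\theta$, zero for $z$ outside a fixed compact set, and zero for $\delta=0$. The argument $f_i(q)/\eta$ does not depend on $(p,w)$. Therefore $\|K^0\|_r\le C\delta$, with $C$ independent of $P\in[0,B]$, of $a$ and of $\eta\in(0,1]$. We fix $\delta\in(0,\rho/2]$ with $C\delta\le\epsilon_0/3$ and put $\gamma=\kappa\delta/8$.
\vspace{1mm}

\noindent{\bf Step 3.} {\it The gain of momentum.}
Let $y(t)=(q(t),p(t),w)$ be a solution of $H_0$ with $P\le|p(a)|\le P+\rho$ and $w\in O$. Choose $\ell_*\in(0,1]$ so small that every such solution satisfies
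\begin{equation}\label{e:2.3}
|p(t)-p(a)|\le\kappa\delta/4,\qquad|\xi_i(q(t))-\xi_i(q(a))|\le\kappa/4
\end{equation}
for $a\le t\le a+\ell_*$ and all $i$. By compactness, $\ell_*$ can be taken independent of $a$ and $P$.

Take a unit vector $u\in T_{q(a)}M$ with $\langle u,p(a)\rangle=|p(a)|$, and an index $i$ with $|u_i|\ge\kappa$. Note that $u_i=\langle u,\xi_i(q(a))\rangle$. For $s\in[3i-2,3i-1]$ we have $G_t=\eta\sin(f_i(q)/\eta-cs)$ on the open set $\{P-\rho<|p|<P+2\rho,\ w\in O\}$. There the flow of $G_t$ is a translation in the fibers with speed at most $1$. By (\ref{e:2.3}) and $\delta\le\rho/2$, the flow line from $y(t)$ stays in this set for $0\le\lambda\le\delta$. Thus
$$
\Phi_t(y(t))=\bigl(q(t),\;p(t)-\delta\cos\theta(t)\,\xi_i(q(t)),\;w\bigr),\qquad
\theta(t)=\frac{f_i(q(t))}{\eta}-cs .
$$
Now $d\theta/ds=\dot q_i-c\le-2\pi$. So $\cos\theta(t_*)=-{\rm sign}\,u_i$ at some time $t_*$ with $s\in[3i-2,3i-1]$. Taking the scalar product with $u$ and using (\ref{e:2.3}), we get
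\begin{equation}\label{e:2.4}
h\bigl(\Phi_{t_*}(y(t_*))\bigr)\ge|p(a)|-\frac{\kappa\delta}4+\frac{3\kappa\delta}4\ge P+4\gamma .
\end{equation}

\noindent{\bf Step 4.} {\it Switching off the perturbation near $A$.}
Now $J$ and $K^0$ are fixed. For a large integer $N$ let $A=\{a+j\ell/N: 0\le j<N\}$. Choose a smooth map $\sigma:J\to J$ with $0\le\sigma'\le2$ which fixes each point of $A\cup\{b\}$ and is constant near each of them. Then $|\sigma(t)-t|\le\ell/N$. Put
$$
K(t,z)=\sigma'(t)\,K^0\bigl(\sigma(t),\varphi^{\sigma(t),t}(z)\bigr)\quad\hbox{for }t\in J,
$$
and $K=0$ for $t\notin J$.

Let $z^0$ be a solution of $H_0+K^0$. By (F1), the curve $x(t)=\varphi^{a,t}(z^0(t))$ is a solution of $K^0_t\circ\varphi^{t,a}$. Hence $x(\sigma(t))$ is a solution of $\sigma'(t)K^0_{\sigma(t)}\circ\varphi^{\sigma(t),a}$. Applying (F1) again, we find that
$$
z(t)=\varphi^{t,\sigma(t)}\bigl(z^0(\sigma(t))\bigr)
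$$
is a solution of $H_0+K$ on $J$. All solutions arise in this way, and $z=z^0$ on $A\cup\{b\}$. This gives (K2) and (K3).

As $N\to\infty$, the functions $K^0(\sigma(t),\varphi^{\sigma(t),t}(z))$ converge to $K^0(t,z)$ uniformly with all their $z$-derivatives. Their supports eventually lie in any given neighborhood of $\supp K^0$, and $\varphi^{t,s}$ does not change $w$. Since $\sigma'\le2$ and $\|K^0\|_r\le\epsilon_0/3$, we obtain (K1) for large $N$. Finally, the solutions $z^0$ with the initial conditions in (K4) are equicontinuous on $J$. So (\ref{e:2.4}) gives (K4) for large $N$. $\Box$

\section{An abstract blow-up theorem}\label{sec:3}

We keep the notation of Section~\ref{sec:2} and fix the following data:
\begin{description}
\item[(D1)] a nonempty set $\Sigma\subset\R$ with $\Sigma+1=\Sigma$, and a number $\tau>0$ such that the intervals $[a,a+\tau]$, $a\in\Sigma$, are pairwise disjoint;
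\item[(D2)] numbers $P_0\ge0$ and $\rho\in(0,1]$;
\item[(D3)] a nonempty compact set $Z\subset W$ and an open neighborhood $U$ of $Z$;
\item[(D4)] an integer $r$ and a positive continuous function $\varepsilon$ on $\R/\Z\times E$.
\end{description}

\begin{theorem}\label{th:3.1}
There is a smooth function $H:\R\times E\to\R$, $1$-periodic in $t$, with the following properties.
\begin{description}
\item[(i)] $\|H-H_0\|_r<\varepsilon$. Moreover $H(t,z)=H_0(t,z)$ unless $t\in\Sigma+(0,\tau)$, $|p|>P_0-3\rho$ and $w\in U$.
\item[(ii)] For $a\in\Sigma$, every solution of $H$ defined on $[a,a+\tau]$ satisfies $z(a+\tau)=\varphi^{a+\tau,a}(z(a))$.
\item[(iii)] For $a\in\Sigma$, a solution of $H$ with $w(a)\in Z$ and $h(z(a))\ge P_0$ does not extend to $[a,a+\tau]$. A solution with $w(a)\notin Z$ does.
\item[(iv)] If $W$ is a point, there is a positive continuous function $\nu$ on $T^*M$ such that, for $a\in\Sigma$, no $C^1$ curve $z:[a,a+\tau]\to T^*M$ with $h(z(a))\ge P_0$ satisfies
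\begin{equation}\label{e:3.1}
|\dot z(t)-X_H(t,z(t))|\le\nu(z(t))\quad\hbox{for all }t.
\end{equation}
\end{description}
\end{theorem}

\noindent{\bf Proof}.\quad {\bf Step 1.} {\it Construction of $H$ and proof of (i).}
Choose functions $\zeta_1,\zeta_2,\ldots\in C_c^\infty(U)$ such that $\zeta_B=1$ near $\supp\zeta_{B+1}$ and $\bigcap_B\supp\zeta_B=Z$. If $W$ is a point they all equal $1$. For each integer $B\ge1$ apply Lemma~\ref{lem:2.1} with $\zeta=\zeta_B$ and with $\epsilon_0$ equal to half the minimum of $\varepsilon$ on $\{|p|\le B+4,\ w\in\supp\zeta_B\}$. Call the resulting constants $\gamma(B)$ and $\ell_*(B)$. Starting from $P_0$, define
$$
B_n=\lfloor P_n\rfloor+1,\qquad\gamma_n=\gamma(B_n),\qquad P_{n+1}=P_n+\gamma_n .
$$
Then $P_n\to\infty$. Indeed, if $(P_n)$ were bounded, the positive increments $\gamma_n$ would take only finitely many values.

We define inductively $1$-periodic sets $\Sigma_n\subset\R$, finite modulo $\Z$, and lengths $\ell_n\in(0,\ell_*(B_n)]$, so that the intervals of the family
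$$
{\cal J}_n=\{[a,a+\ell_n]: a\in\Sigma_n\}
$$
are pairwise disjoint. Let $\Sigma_0=\Sigma$ and $\ell_0\le\tau$. Given ${\cal J}_n$, Lemma~\ref{lem:2.1} with $B=B_n$ and $P=P_n$ assigns to each $J\in{\cal J}_n$ a function $K_J$ and a finite set $A_J$. We make these choices invariant under integer translations of time, and put
$$
K_n=\sum_{J\in{\cal J}_n}K_J,\qquad\Sigma_{n+1}=\bigcup_{J\in{\cal J}_n}A_J .
$$
Take $\ell_{n+1}$ so small that the intervals $[a',a'+\ell_{n+1}]$, $a'\in A_J$, are disjoint, lie in $J$, and carry $K_J\equiv0$. We call them the {\it children} of $J$. At each stage $\ell_n$ may be taken as small as we like, and this freedom will be used in Step 3.

Define
$$
H=H_0+\sum_{n\ge0}K_n .
$$
Since $\supp K_n\subset\{h>P_n-3\rho\}$, the sum is locally finite and $H$ is smooth. For $J\in{\cal J}_n$, the functions $K_0,\dots,K_{n-1}$ vanish for $t\in J$. The functions $K_{n+1},K_{n+2},\dots$ vanish for those $t\in J$ which lie outside the children of $J$. It follows that
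\begin{align}
X_H&=X_{H_0+K_n}&&\hbox{for $t\in J$ outside the children of $J$},\label{e:3.2}\\
X_H&=X_{H_0}&&\hbox{on }J\times\{h\le P_n-3\rho\}.\label{e:3.3}
\end{align}
It also follows that, for each $t$, at most one of the functions $K_n(t,\cdot)$ is nonzero. Together with (K1) this proves (i).
\vspace{1mm}

\noindent{\bf Step 2.} {\it Proof of (ii) and (iii).}

\begin{claim}\label{cl:3.2}
Let $z$ be a solution of $H$ on an interval $J_0\in{\cal J}_0$, and let $J=[a,b]\in{\cal J}_n$ be contained in $J_0$. Let $y$ be the solution of $H_0+K_J$ with $y(a)=z(a)$. Then $z=y$ on $A_J\cup\{b\}$. In particular $z(b)=\varphi^{b,a}(z(a))$.
\end{claim}

The last assertion follows from the first by (K2). We prove the first by downward induction on $n$. The curve $z$ has compact image, so $h\circ z<P_n-3\rho$ for large $n$. By (\ref{e:3.3}) and (K1), $z$ then solves $H_0+K_J$ on $J$, and the claim holds. Suppose that it holds for $n+1$. Across each child of $J$, both $z$ and $y$ are transported by the flow of $H_0$. Between the children they solve the same equation, by (\ref{e:3.2}). This proves the claim. The case $n=0$ gives (ii).

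Suppose that a solution $z$ exists on $J=[a,b]\in{\cal J}_n$ as in the claim, and that
\begin{equation}\label{e:3.4}
w(a)\in Z,\qquad h(z(a))\ge P_n .
\end{equation}
Then some child of $J$ satisfies (\ref{e:3.4}) with $n+1$ in place of $n$. If $h(z(a))\ge P_{n+1}$, take the child which starts at $a$. Otherwise $P_n\le h(z(a))\le P_n+\rho$, and (K4) and Claim~\ref{cl:3.2} give $a'\in A_J$ with $h(z(a'))\ge P_n+2\gamma_n$. Moreover $w(a')=w(a)$ by (K3), since $\zeta_{B_n}=1$ near $Z$. By induction, a solution on $J_0$ satisfying (\ref{e:3.4}) for $n=0$ would be unbounded on this compact interval. This proves the first half of (iii).

Now let $a\in\Sigma$ and $w(a)\notin Z$, and choose $B$ with $w(a)\notin\supp\zeta_B$. The field $X_{\zeta_{B'}}$ vanishes on $\supp\zeta_B$ if $B'<B$, and it vanishes outside $\supp\zeta_B$ if $B'\ge B$. In both cases its flow preserves the complement of $\supp\zeta_B$. Take $N$ with $B_N\ge B$, and put $H^N=H_0+K_0+\dots+K_N$. The interval $[a,a+\tau]$ is a finite union of intervals on each of which $H^N=H_0+K_n$ for a single $n$. By (K2) and (K3), the solution of $H^N$ with the given initial value exists on $[a,a+\tau]$, and its $W$-component stays outside $\supp\zeta_B$. It therefore misses $\supp K_n$ for all $n>N$ and is a solution of $H$. This completes the proof of (iii).
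\vspace{1mm}

\noindent{\bf Step 3.} {\it Proof of (iv).}
Let $W$ be a point. We add some conditions to the inductive choices of Step 1. Start with $R_0=P_1$ and $d_0=1$. When $R_n\ge P_{n+1}$ and $d_n>0$ are known, put
$$
\mu_n=1+\max\{|X_{H_0}(t,z)|: h(z)\le R_n+1\},\qquad\omega_n=\min\{d_n/2,\gamma_n\},
$$
and choose $\ell_n$ so small that
\begin{equation}\label{e:3.5}
\mu_n\ell_n\le{\textstyle\frac12}\min\{d_n,\rho\}.
\end{equation}
Then $K_n$ and $\Sigma_{n+1}$ are constructed as before. Choose $R_{n+1}\ge P_{n+2}$ such that, on each $[a,b]\in{\cal J}_n$, every solution of $H_0+K_n$ with $h\le R_n$ at time $a$ has $h\le R_{n+1}-1$. Let $\Lambda_n$ be a Lipschitz constant in $z$ for $X_{H_0+K_n}$ on $\{h\le R_{n+1}\}$, and let $N_n$ be the largest number of children of an interval of ${\cal J}_n$. Choose $d_{n+1}>0$ and $\nu_n>0$ with
\begin{equation}\label{e:3.6}
e^{\Lambda_n}(2N_nd_{n+1}+\nu_n)<\omega_n .
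\end{equation}
This completes stage $n$. Since $P_n\to\infty$, there is a continuous function $\nu:T^*M\to(0,1]$ with $\nu\le\nu_n$ on $\{h\ge P_n-6\rho\}$ for every $n$.

\begin{claim}\label{cl:3.3}
Let $z$ satisfy (\ref{e:3.1}) on $J_0\in{\cal J}_0$. Let $J=[a,b]\in{\cal J}_n$ be contained in $J_0$, and assume $h(z(a))\le R_n$. Then
\begin{description}
\item[(a)] $|z(b)-z(a)|\le d_n$;
\item[(b)] if $h(z(a))\ge P_n-4\rho$, the solution $y$ of $H_0+K_J$ with $y(a)=z(a)$ satisfies $|z-y|<\omega_n$ on $A_J\cup\{b\}$.
\end{description}
\end{claim}

Assume first that $h(z(a))<P_n-4\rho$. By (\ref{e:3.3}), we have $|\dot z|\le\mu_n$ on $J$ as long as $h\le P_n-3\rho$. By (\ref{e:3.5}), the curve stays in this region and (a) holds. Since $z$ is bounded, this is the only case for large $n$. We may therefore argue by downward induction.

Assume the claim for $n+1$, and let $P_n-4\rho\le h(z(a))\le R_n$. Where $h\le P_n-3\rho$, the speed of $y$ is at most $\mu_n$. Hence (\ref{e:3.5}) and the choice of $R_{n+1}$ give
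$$
P_n-5\rho\le h(y(t))\le R_{n+1}-1\qquad(t\in J).
$$
Put $D(t)=|z(t)-y(t)|$. Since $\omega_n<\rho\le1$, the inequality $D(t)\le\omega_n$ implies $P_n-6\rho\le h(z(t))\le R_{n+1}$. We follow $D$ from left to right through $J$, using two estimates.

Let $[a',b']$ be a child of $J$ with $D(a')\le\omega_n$. By the induction hypothesis, $|z(b')-z(a')|\le d_{n+1}$. On this interval $y$ solves $H_0$, so $|y(b')-y(a')|\le\mu_{n+1}\ell_{n+1}\le d_{n+1}$. Thus
$$
D(b')\le D(a')+2d_{n+1}.
$$
Next, let $[t_1,t_2]\subset J$ be an interval whose interior meets no child. As long as $D\le\omega_n$ on it, (\ref{e:3.2}) gives $|\dot z-\dot y|\le\Lambda_nD+\nu_n$, and Gronwall's inequality yields
$$
D(t)\le e^{\Lambda_n(t-t_1)}\bigl(D(t_1)+\nu_n(t-t_1)\bigr).
$$
We have $D(a)=0$ and $\ell_n\le1$. So the two estimates show that, outside the interiors of the children, $D$ never exceeds the left side of (\ref{e:3.6}). This proves (b). Finally $y(b)=\varphi^{b,a}(z(a))$ by (K2), so
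$$
|z(b)-z(a)|\le\omega_n+\mu_n\ell_n\le d_n .
$$
The claim is proved.

Let $z$ satisfy (\ref{e:3.1}) on $J_0$, and let $J=[a,b]\subset J_0$ be an interval of ${\cal J}_n$ with $h(z(a))\ge P_n$. If $h(z(a))<P_{n+1}$, then Claim~\ref{cl:3.3}(b) and (K4) give $a'\in A_J$ with
$$
h(z(a'))\ge P_n+2\gamma_n-\omega_n\ge P_{n+1}.
$$
If $h(z(a))\ge P_{n+1}$, we take $a'=a$. As in Step 2, induction shows that $z$ would be unbounded on $J_0$ if it started with $h\ge P_0$. This proves (iv). $\Box$

\section{The proofs of Theorems~\ref{th:1.1}, \ref{th:1.2} and \ref{th:1.3}}\label{sec:4}

The Legendre transform
$$
H(t,q,p)=\max_v\{\langle p,v\rangle-L(t,q,v)\}
$$
is a bijection between Tonelli Lagrangians and $C^2$ functions on $\R\times T^*M$ satisfying the analogues of (T1)--(T3). It preserves smoothness, and the fiberwise diffeomorphism $p=\partial_vL$ carries the solutions of $L$ onto those of $H$. We need the following continuity properties.

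\begin{lemma}\label{lem:4.1}
Let $L$ be a smooth Tonelli Lagrangian with Legendre transform $H$.
\begin{description}
\item[(i)] Given $r\ge2$ and $\varepsilon$, there is a positive continuous function $\varepsilon'$ on $\R/\Z\times T^*M$ such that each smooth $H'$ on this space with $\|H'-H\|_r<\varepsilon'$ is the Legendre transform of a Tonelli Lagrangian $L'$ with $\|L'-L\|_r<\varepsilon$.
\item[(ii)] Given a positive continuous function $\nu$ on $T^*M$, there is a strong $C^2$ neighborhood of $L$ consisting of Tonelli Lagrangians whose Legendre transforms $H'$ satisfy $|X_{H'}-X_H|\le\nu$.
\end{description}
\end{lemma}

\noindent{\bf Proof}.\quad Write $F$ for $H$ in case (i) and for $L$ in case (ii). Denote the fiber variable by $x$, the dual variable by $\xi$, and the Legendre transform by $F^*$. A function $F'$ for which $\|F'-F\|_2$ is less than a suitable positive continuous function again satisfies (T2) and (T3).

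Let $x=x(t,q,\xi)$ solve $\partial_xF=\xi$, and let $x'$ solve $\partial_xF'=\xi$. Fix an integer $j\ge0$. The set $C_j$ of those $(t,q,\xi)$ with $j\le|x|\le j+1$ is compact modulo $\Z$. Let $m_j>0$ be a lower bound for $\partial_x^2F$ on $S_j=\{j-1\le|x|\le j+2\}$, and suppose $|\partial_xF'-\partial_xF|\le\delta<m_j$ on $S_j$. For $(t,q,\xi)\in C_j$, the function $F'-\langle\xi,\cdot\rangle$ then has positive outward derivative on the unit sphere about $x$. So $x'$ lies inside this sphere, and $|x'-x|\le\delta/m_j$.

In local coordinates we have
$$
F^*=\langle\xi,x\rangle-F,\quad\partial_\xi F^*=x,\quad\partial_qF^*=-\partial_qF,\quad\partial_\xi^2F^*=(\partial_x^2F)^{-1},
$$
with the right sides evaluated at $x$. For $k\ge3$, the derivative $\partial_\xi^kF^*$ is a universal polynomial in $(\partial_x^2F)^{-1}$ and $\partial_x^3F,\dots,\partial_x^kF$. Hence the inequality required in (i) or (ii) holds on $C_j$ as soon as $F'$ is close enough to $F$ on $S_j$, in the respective norm. The family $(S_j)$ is locally finite, and the lemma follows. $\Box$
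\vspace{2mm}

\noindent{\bf Proof of Theorem~\ref{th:1.1}}.\quad Let $H_0$ be the Legendre transform of $L_0$, and let $\varepsilon'$ be given by Lemma~\ref{lem:4.1}(i). Choose an integer $k\ge2/\tau$. Apply Theorem~\ref{th:3.1} with $W$ a point, $\Sigma=\frac1k\Z$, $P_0=0$ and $\rho=1$, and with $1/(2k)$ and $\varepsilon'$ in place of $\tau$ and $\varepsilon$. The resulting $H$ is the Legendre transform of a smooth Tonelli Lagrangian $L$ with $\|L-L_0\|_r<\varepsilon$. Let ${\cal U}$ be an open neighborhood given by Lemma~\ref{lem:4.1}(ii) for $L$ and the function $\nu$ of Theorem~\ref{th:3.1}(iv).

Every closed interval of length $\tau$ contains an interval $[a,a+1/(2k)]$ with $a\in\Sigma$. A solution of $L'\in{\cal U}$ on it would give a curve satisfying (\ref{e:3.1}), and the condition $h(z(a))\ge0$ is automatic. So there is no such solution.

Finally, on a real analytic manifold the real analytic functions are dense in the strong $C^r$ topology (see \cite[Ch.~2, Th.~5.1]{Hi}). We may thus replace $L$ by a real analytic element of ${\cal U}$ which still satisfies $\|L-L_0\|_r<\varepsilon$. $\Box$
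\vspace{2mm}

\noindent{\bf Proof of Theorem~\ref{th:1.2}}.\quad The Hamiltonian $H_0=\frac12|p|^2+V(q)$ has a complete flow. Take the Morse charts open and pairwise disjoint. There is $\rho\in(0,1]$ such that each solution of $H_0$ with $|p|\le5\rho$ on $\R$ stays in one Morse chart. Otherwise, after translating time and letting $\rho\to0$, we would find a solution with $p\equiv0$ starting outside the charts. But such a solution is a critical point of $V$.

Choose an integer $k\ge\max|\nabla V|/\rho$. Apply Theorem~\ref{th:3.1} with $W$ a point, $\Sigma=\frac1k\Z$, $\tau=1/(2k)$ and $P_0=4\rho$, and with the function $\varepsilon'$ of Lemma~\ref{lem:4.1}(i). We obtain $H$ and a Tonelli Lagrangian $L$ with $\|L-L_0\|_r<\varepsilon$. Since $H=H_0$ for $|p|\le\rho$, we have $L=L_0$ for $|v|<\rho$. So the critical points of $V$ are constant solutions of $L$.

Let $z$ be a periodic solution of $H$. By Theorem~\ref{th:3.1}(i) and (ii), it agrees on $\Sigma$ with a solution $z_0$ of $H_0$, which has the same integer period. By Theorem~\ref{th:3.1}(iii), $h(z_0)<4\rho$ on $\Sigma$. The function $h\circ z_0$ has Lipschitz constant at most $\max|\nabla V|$, so $h(z_0)\le5\rho$ on $\R$. Thus $z_0$ stays in a Morse chart, where the equations are
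$$
\ddot x=-x,\qquad\ddot y=y .
$$
Since $2\pi$ is irrational, this linear system has no nonzero solution of integer period. Hence $z_0$ is an equilibrium, and $z=z_0$ by uniqueness. The same linear system is the linearized equation at the equilibrium, which proves nondegeneracy. $\Box$
\vspace{2mm}

\noindent{\bf Proof of Theorem~\ref{th:1.3}}.\quad Write $w=(\alpha,I)\in W=\R/\Z\times\R$. Let $Z\subset W$ be the union of the line $\{\alpha=0\}$ and the segments $[0,1/k]\times\{l/k\}$, where $l/k$ runs over all fractions in lowest terms with $k\ge1$. This set has measure zero. It is closed, because the denominators tend to infinity along any bounded sequence of distinct fractions. It meets every periodic orbit of the map
$$
S(\alpha,I)=(\alpha+I,I).
$$

Let $H_0=\frac12|p|^2$ on $T^*M$. For each integer $j\ge0$ apply Theorem~\ref{th:3.1} with $P_0=0$ and $\rho=1$, with the compact set $Z_j=Z\cap\{j\le|I|\le j+1\}$ and its neighborhood $\{j-1<|I|<j+2\}$, and with
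$$
\Sigma=2^{-j-1}+\Z,\qquad\tau=2^{-j-2}.
$$
Call the result $H_0+K^{(j)}$, and put $K=\sum_jK^{(j)}$. The terms act during pairwise disjoint subintervals of $(0,1)$, and only finitely many of them are nonzero over a bounded range of $I$. So $K$ is smooth, and over each such range it vanishes for $t$ near $\Z$.

We apply Theorem~\ref{th:3.1}(ii) and (iii) on these subintervals in turn. Only finitely many of them affect a given solution. We find that a solution of $H_0+K$ starting at time $0$ extends to $[0,1]$ if and only if $w(0)\notin\bigcup_jZ_j=Z$, and that in this case $z(1)=\varphi^{1,0}(z(0))$.

For $0\le t\le1$ define on $T^*(M\times\R/\Z)=T^*M\times W$
$$
H(t,q,p,\alpha,I)={\textstyle\frac12}|p|^2+{\textstyle\frac12}I^2+K(t,q,p,\alpha-tI,I).
$$
Its $1$-periodic extension is smooth. The derivatives of the last term in $(p,I)$ up to order $r$ are bounded by a constant multiple of $\|K\|_r(t,q,p,\alpha-tI,I)$. So if the function in (D4) is chosen small enough, Lemma~\ref{lem:4.1}(i) shows that $H$ is the Legendre transform of a smooth Tonelli Lagrangian $L$ with $\|L-L_0\|_r<\varepsilon$. At integer times $L=L_0$.

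By (F1), the change of variables $(\alpha,I)\mapsto(\alpha+tI,I)$ carries the solutions of $H_0+K$ on $[0,1]$ onto those of $H$. Hence the time-one map of $H$ is the restriction of the product of the geodesic time-one map of $M$ with $S$ to the set $T^*M\times(W\setminus Z)$. This is (i). A solution is global exactly when the $S$-orbit of $w(0)$ misses $Z$. The exceptional initial conditions therefore form a countable union of closed null sets, which gives (ii). A periodic solution would give a periodic orbit of $S$ missing $Z$, and there is none. This proves (iii). $\Box$

\section{Concluding remarks}\label{sec:5}

The closest earlier examples are those of Ball and Mizel \cite{BM}, in which particular minimizers of a regular one-dimensional problem have infinite derivative. They explain why (C) appears among the standing hypotheses of Mather \cite{Mat}. Davie \cite{Da} showed that any closed null set is the singular set of some minimizer, and the possible sizes of universal singular sets were studied in \cite{CKOPW}. These works concern minimizers. To exclude periodic orbits one has to control all solutions, whatever their index and period.

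Some ideas in the proof have well-known predecessors. Changing a system by conjugations on ever finer scales goes back to Anosov and Katok \cite{AK}. Rapid oscillations which move positions very little and derivatives by a definite amount go back to Nash \cite{Na1}. Incomplete Hamiltonian flows which send prescribed sets to infinity were used by Karshon and Tang \cite{KT}, with no requirement of convexity. A failure of the Arnold conjecture for a different reason, namely low regularity on a compact phase space, was found in \cite{BHS}.

The perturbations in Theorem~\ref{th:1.1} are small with their fiber derivatives, but not with their derivatives in $q$. This is unavoidable, since a given solution on a compact interval survives every sufficiently small perturbation of the vector field.

Two questions are not settled here. We do not know whether Theorem~\ref{th:1.3} has an analogue on the circle. We also do not know whether every Tonelli Lagrangian has infinitely many contractible periodic solutions in the weaker sense of Tonelli's partial regularity theorem, where the velocity may be infinite on a closed null set of times.

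\end{document}
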